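\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathsf E}
\newcommand{\PO}{\mathsf P}
\newcommand{\C}{\mathcal C}
\newcommand{\Sn}{\mathcal S}
\newcommand{\Rad}{\mathcal R}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\hu}{\widehat u}
\newcommand{\hf}{\widehat f}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Exact Consistency Conditions for Learning by\\ Composite Proximal Thresholding}
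\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study least squares over a square-summable dictionary with the composite penalties of Combettes, Salzo, and Villa, which contain a term $|\cdot|^r$. We obtain necessary and sufficient conditions for consistency on the regularization parameters $\lambda_n$ and the optimization tolerances $\varepsilon_n$. For $1<r<2$, weak and strong consistency both hold exactly when $\lambda_n\gtrsim n^{-r/2}$ and $\varepsilon_n=o(\lambda_n(n/\log n)^{r/2})$. For $r=2$ the two notions separate, and strong consistency has the threshold $\sqrt{\log\log n}/n$. If the penalty is only bounded below by a multiple of $|\cdot|^r$, which includes the lasso, the threshold is $(\log n/n)^{r/2}$. Finally, a penalty $\psi$ recovers the coefficients exactly when $n\lambda_n\psi(\sqrt{\lambda_n})\gtrsim1$ and $\varepsilon_n=o(\lambda_n)$. For the elastic net, this lowers the known order $n^{-1/2}$ to $n^{-2/3}$.
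\end{abstract}

\section{Introduction}

A regularized learning method must let its regularization vanish as data accumulate, and a basic question is how fast this may happen. We consider this question for generalized linear models $f_u=\sum_{k\in\KK}u_k\phi_k$ over a countable dictionary. Given independent observations $(X_i,Y_i)$ with a common law, the estimator is
\begin{equation}\label{e:est}
\hu_n\in\operatorname{Argmin}^{\varepsilon_n}_{u\in\ell^2(\KK)}\bigg(\frac1n\sum_{i=1}^n|f_u(X_i)-Y_i|^2+\lambda_n\sum_{k\in\KK}g_k(u_k)\bigg).
\end{equation}
Combettes, Salzo, and Villa \cite{CSV} introduced the penalties
\begin{equation}\label{e:comp}
g_k=\iota_{C_k}+\sigma_{D_k}+h_k,\qquad h_k-\eta|\cdot|^r\ \text{convex and nonnegative},\qquad r\in\left]1,2\right].
\end{equation}
The indicator function of the interval $C_k$ imposes a constraint, and the support function of the interval $D_k$ produces thresholding. Extending the analysis of the elastic net in \cite{DDR}, they proved in \cite[Theorem~2.4]{CSV} that the risk converges in probability if $\lambda_n^{2/r}\sqrt n\to+\infty$ and $\varepsilon_n=o(\lambda_n^{4/r})$. When the target is representable, they proved that the coefficients converge in $\ell^r$ if $\lambda_n\sqrt n\to+\infty$ and $\varepsilon_n=o(\lambda_n^2)$. Their almost sure statements require a further factor $\log n$ in the conditions on $\lambda_n$, and $\varepsilon_n=O(1/n)$. Sufficient conditions in Banach spaces are given in \cite{CSV2}.

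Our objective is to replace these conditions by exact ones. The contributions are the following.
\begin{itemize}
\item We characterize the pairs $(\lambda_n,\varepsilon_n)$ for which \eqref{e:est}--\eqref{e:comp} is weakly consistent. For $r<2$, the same pairs give strong consistency.
\item For $r=2$, we show that strong consistency costs an additional factor $\sqrt{\log\log n}$, and no more.
\item We remove the hypothesis of uniform convexity and include the endpoint $r=1$. This costs exactly a factor $\log n$ in the condition on $n\lambda_n^{2/r}$.
\item We determine the threshold for recovering the coefficients separately for each penalty in a class containing the bridge, lasso, and elastic net penalties. It depends only on the behavior of the penalty at the origin.
\end{itemize}

Section~\ref{s:main} states the results and compares them with earlier work. Sufficiency is proved in Section~\ref{s:suff} and necessity in Section~\ref{s:nec}. Appendix~\ref{s:app} contains a complexity estimate.

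\medskip\noindent
{\bfseries Notation.} The norm of $\ell^r(\KK)$ is $\|\cdot\|_r$, and $\|\cdot\|$ is the $\ell^2$ norm or the operator norm. The canonical basis is $(e_k)$, and $u_I$ is obtained from $u$ by setting the coordinates outside $I$ to zero. $\operatorname{Argmin}^\varepsilon$ is the set of points at which the infimum is attained to within $\varepsilon$. We write $Ph=\int h\,dP$, and $P_n$ is the empirical measure of the first $n$ observations. We set $H=\log\cosh$, so that $0\le H(t)\le\min\{|t|,t^2\}$.

\section{Problem setting and main results}\label{s:main}

\begin{assumption}\label{ass}
$P$ is a probability measure on $\mathcal X\times[-b,b]$, and $Z_i=(X_i,Y_i)$ are independent with law $P$. The set $\KK$ is at most countable, and $\Phi=(\phi_k)_{k\in\KK}\colon\mathcal X\to\ell^2(\KK)$ is measurable with $\|\Phi(x)\|\le\kappa$ for every $x$. For some $r\in[1,2]$ and $\eta>0$, the functions $g_k\colon\RR\to[0,+\infty]$ are convex and lower semicontinuous, with
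\[
g_k\ge\eta|\cdot|^r\quad\text{and}\quad\sum_kg_k(0)<+\infty.
\]
These data are called an \emph{$r$-model}. The model is \emph{curved} if $r>1$ and every $g_k-\eta|\cdot|^r$ is convex. The sequences $(\lambda_n)$ in $\left]0,1\right]$ and $(\varepsilon_n)$ in $[0,1]$ tend to $0$, and $\hu_n$ is any measurable function of $Z_1,\dots,Z_n$ satisfying \eqref{e:est}.
\end{assumption}

We set $f_u=\scal u\Phi$, $\hf_n=f_{\hu_n}$, and
\[
G(u)=\sum_kg_k(u_k),\quad F(u)=P(y-f_u)^2,\quad F_n(u)=P_n(y-f_u)^2,\quad J_{n,\lambda}=F_n+\lambda G.
\]
Let $\C$ be the closure of $\{f_u\mid u\in\dom G\}$ in $L^2(P)$, let $f_\C$ be the projection of $y$ onto $\C$, and let $F_*=\inf F(\dom G)=P(y-f_\C)^2$. For $u\in\dom G$,
\begin{equation}\label{e:proj}
P\big((y-f_\C)(f_u-f_\C)\big)\le0\quad\text{and}\quad P(f_u-f_\C)^2\le F(u)-F_*.
\end{equation}
The sequence $(\lambda_n,\varepsilon_n)$ is \emph{weakly consistent} on a class of models if $P(\hf_n-f_\C)^2\to0$ in probability for every model in the class and every choice of $(\hu_n)$. It is \emph{strongly consistent} if the convergence is almost sure.

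\begin{remark}
The models of \cite{CSV} are curved after a harmless normalization. There, the numbers $d_k=\max\{(\inf D_k)_+,(\sup D_k)_-\}$ satisfy $\sum_kd_k^{r/(r-1)}<+\infty$, and Young's inequality gives $\sigma_{D_k}\ge-(\eta/2)|\cdot|^r-Cd_k^{r/(r-1)}$. Adding these summable constants to the $g_k$ does not change \eqref{e:est}. The set $\C$ is also the same, by the proof of \cite[Proposition~3.2(i)]{CSV}. Conversely, the curved counterexamples below all have the form \eqref{e:comp} with $C_k=\RR$ and $D_k=\{0\}$.
\end{remark}

\begin{theorem}\label{t:curved}
Let $r\in\left]1,2\right]$ and consider the condition
\begin{equation}\label{e:cond}
\liminf n\lambda_n^{2/r}>0\quad\text{and}\quad\varepsilon_n=o\big(\lambda_n(n/\log n)^{r/2}\big).
\end{equation}
On the class of curved $r$-models, the following hold:
\begin{enumerate}
\item Weak consistency is equivalent to \eqref{e:cond}.
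\item If $r<2$, strong consistency is equivalent to \eqref{e:cond}.
\item If $r=2$, strong consistency follows from \eqref{e:cond} and
\begin{equation}\label{e:lil}
\liminf\frac{n\lambda_n}{\sqrt{\log\log n}}>0.
\end{equation}
Conversely, it implies \eqref{e:cond} and $\liminf(\max_{m\le n}m\lambda_m)/\sqrt{\log\log n}>0$. Thus, when $(n\lambda_n)$ is nondecreasing, it is equivalent to \eqref{e:cond}--\eqref{e:lil}.
\end{enumerate}
\end{theorem}

Next we drop the curvature.

\begin{theorem}\label{t:flat}
Let $r\in[1,2]$. On the class of all $r$-models, weak and strong consistency are both equivalent to
\begin{equation}\label{e:log}
\liminf\frac{n\lambda_n^{2/r}}{\log n}>0.
\end{equation}
For $r=1$, \eqref{e:log} is already necessary for the lasso $G=\|\cdot\|_1$.
\end{theorem}

Our last result concerns the coefficients. Call $f_\C$ \emph{representable} if $f_\C=f_u$ in $L^2(P)$ for some $u\in\dom G$, and let $S^\dagger$ be the set of such $u$ with least $G(u)$. It is nonempty by weak compactness, and it is a singleton in a curved model.

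\begin{theorem}\label{t:coef}
Let $\psi\colon\RR\to\RR$ be even and convex, with $\psi(0)=0$ and $\psi\ge\eta|\cdot|^r$ for some $r\in[1,2]$. Suppose that $\psi(t)/t^2$ is nonincreasing for $t>0$. Then the following are equivalent:
\begin{enumerate}
\item $\liminf n\lambda_n\psi(\sqrt{\lambda_n})>0$ and $\varepsilon_n=o(\lambda_n)$.
\item In every model with $g_k\ge\psi$ and $f_\C$ representable, and for every choice of $(\hu_n)$,
\begin{equation}\label{e:coef}
\inf_{u\in S^\dagger}\sum_k\psi(\hu_{n,k}-u_k)\to0\quad\text{almost surely}.
\end{equation}
\item In every model with $g_k=\psi$ and $f_\C=0$, and for every choice of $(\hu_n)$, the convergence \eqref{e:coef} holds in probability.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item In the setting of \cite{CSV}, Theorem~\ref{t:coef} gives almost sure convergence in $\ell^r$ for $\lambda_n\gtrsim n^{-2/(2+r)}$. For the elastic net $g_k=\omega_k|\cdot|+\eta|\cdot|^2$ with $\inf\omega_k>0$, it gives almost sure convergence in $\ell^1$ for $\lambda_n\gtrsim n^{-2/3}$. Convergence in $\ell^2$ is obtained in \cite{DDR} only for $\lambda_n\gg n^{-1/2}$.
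\item For ridge regression, leave-one-out arguments are known to give bounds in expectation down to $\lambda_n\asymp1/n$ \cite{MR,Zhang}. The sufficiency in Theorem~\ref{t:curved}(i) for $r=2$ follows that idea. Deviation bounds for strongly convex problems with Lipschitz losses appear in \cite{KZ}, with a factor $\log n$. Our almost sure arguments combine forward and reverse martingales, a device used for leave-one-out bounds in \cite{ACSZ}.
\item The sufficiency in Theorem~\ref{t:flat} is in the spirit of the classical bounds for the lasso \cite{BMN,MM}. Its proof needs only $Py^2<+\infty$, and it allows $\lambda_n$ to depend on the data. That small entropy permits smaller lasso parameters for prediction was shown in \cite{GL}.
\item We do not characterize strong consistency for $r=2$ when $n\lambda_n$ oscillates between the two conditions in Theorem~\ref{t:curved}(iii). Also, the counterexample there uses a nonquadratic penalty, and we do not claim that ridge regression itself needs \eqref{e:lil}.
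\end{enumerate}
\end{remark}

\section{Statistical analysis}\label{s:suff}

Throughout, $j=\lfloor\log_2n\rfloor$ and $N=2^j$, and \emph{eventually} means almost surely for all large $n$. The constants in $c$, $C$, and $\lesssim$ may depend on the model and on $(\lambda_n,\varepsilon_n)$. They do not depend on $n$, on the sample, or on the auxiliary quantities $u^\circ$ and $\epsilon$. Here $u^\circ\in\dom G$ is fixed, and we set
\[
f^\circ=f_{u^\circ},\qquad e^\circ=F(u^\circ)-F_*,\qquad\Sigma=P(\Phi\otimes\Phi).
\]
At the end of an argument we let $e^\circ\to0$ along a sequence.

We recall three inequalities. Let $\Rad_n(\mathcal H)=\EE\sup_{h\in\mathcal H}|n^{-1}\sum_{i\le n}\pm h(Z_i)|$, with independent uniform signs. First, composing with $L$-Lipschitz functions that vanish at $0$ multiplies $\Rad_n$ by at most $2L$ \cite[Theorem~4.12]{LT}.

Second, let $\mathcal H$ be a separable class with $|h|\le U$ and $Ph^2\le\sigma^2$, and let $t\ge1$. Talagrand's inequality \cite{Bou} and the maximal inequality of \cite{MS} give, with probability at least $1-9e^{-t}$,
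\begin{equation}\label{e:tal}
\max_{N\le n\le2N}\sup_{h\in\mathcal H}|(P_n-P)h|\lesssim\Rad_{2N}(\mathcal H)+\sigma\sqrt{t/N}+Ut/N.
\end{equation}

Third, let $\Psi$ take values in $\ell^2(\KK)$, with $\|\Psi\|\le U$ and $P(\Psi\otimes\Psi)\preceq\Id$. Let $\Pi$ be an orthogonal projector with $P\|\Pi\Psi\|^2\le D$, where $D\ge1$. The intrinsic matrix Bernstein inequality \cite[Theorem~7.3.1]{Tropp}, extended by finite-dimensional approximation, gives
\begin{equation}\label{e:bern}
\PO\big[\|\Pi(P_s-P)(\Psi\otimes\Psi)\|>1/20\big]\le CD\exp(-cs/U^2).
\end{equation}
Take $\Pi=\Id$ and $\Psi=(\Sigma+\tau)^{-1/2}\Phi$, where $\tau=C_0j/N$ and $C_0\ge1$ is large. By the Borel--Cantelli lemma, eventually, for all $m\in[N/2,2N]$ and all $v$,
\begin{equation}\label{e:iso}
|(P_m-P)f_v^2|\le\tfrac1{20}\big(Pf_v^2+\tau\|v\|^2\big),\quad\text{and hence}\quad Pf_v^2\le2P_mf_v^2+\tau\|v\|^2.
\end{equation}

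\begin{proof}[Proof of Theorem~\ref{t:flat}, sufficiency]
Set $v=\hu_n-u^\circ$ and $\xi=y-f_\C$. Comparison with $0$ shows that $F_n(\hu_n)$ and $\lambda_nG(\hu_n)$ are bounded. By \eqref{e:log},
\begin{equation}\label{e:small}
\tau\|v\|^2\lesssim(\lambda_nG(\hu_n))^{2/r}+o(1).
\end{equation}
Hence, by \eqref{e:iso}, $(P_n+P)f_v^2$ is almost surely bounded. If $\xi'$ is a bounded function, \eqref{e:tal} with $t=2\log j$ gives $\|(P_n-P)(\xi'\Phi)\|=O(\sqrt{\log j/N})$, so that $(P_n-P)(\xi'f_v)\to0$. Approximating $\xi$ in $L^2(P)$ by such functions and using the Cauchy--Schwarz inequality, we obtain $(P_n-P)(\xi f_v)\to0$. Now \eqref{e:est} and \eqref{e:proj} yield
\[
P_n(\hf_n-f_\C)^2+\lambda_nG(\hu_n)\le P_n(f^\circ-f_\C)^2+2P_n(\xi f_v)+o(1)\le e^\circ+o(1).
\]
The left-hand side does not involve $u^\circ$, so it tends to $0$. Then \eqref{e:iso} and \eqref{e:small} give $\limsup Pf_v^2\le2e^\circ$, and the claim follows.
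\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coef}, (i)$\Rightarrow$(ii)]
The hypotheses on $\psi$ give, for $\delta>0$,
\[
\psi(t)\ge\psi(\delta)H(t/\delta)\quad\text{and}\quad\psi(t-t')\le2\psi(t)+2\psi(t').
\]
Since $\psi(t)\lesssim|t|$ near $0$, (i) implies $\lambda_n\gtrsim n^{-2/3}$. Fix $u^\dagger\in S^\dagger$ and set
\[
\Theta_n(u)=(F(u)-F_*)/\lambda_n+G(u)-G(u^\dagger),\qquad\mathcal V_n=\{u-u^\dagger\mid\Theta_n(u)\le1\}.
\]
Every $v\in\mathcal V_n$ satisfies $\|v\|\lesssim1$, $Pf_v^2\lesssim\lambda_n$, and $\sum_k\psi(v_k)\lesssim1$. Fix a small $\theta>0$ and take $\delta=\sqrt{\lambda_n}/\theta^2$. By convexity and (i), $\sum_kH(v_k/\delta)\lesssim\theta^2/\psi(\sqrt{\lambda_n})\lesssim\theta^2n\lambda_n$. Lemma~\ref{l:rad} gives
\[
\frac{\Rad_{2N}(\{f_v\mid v\in\mathcal V_n\})}{\lambda_n}\lesssim\theta+\sum_k\min\Big\{\frac1{\theta n\lambda_n},\frac{P\phi_k^2}{\theta^3}\Big\}.
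\]
The sum tends to $0$ by dominated convergence, so the complexity is $o(\lambda_n)$. By contraction and \eqref{e:tal} with $t=2\log n$, almost surely,
\[
\sup_{\Theta_n(u)\le1}|(F_n-F)(u)-(F_n-F)(u^\dagger)|=o(\lambda_n).
\]
Suppose that $\Theta_n(\hu_n)>\epsilon$, where $0<\epsilon\le1$. Some $u$ on the segment from $u^\dagger$ to $\hu_n$ has $\Theta_n(u)=\epsilon$, and $J_{n,\lambda_n}(u)\le J_{n,\lambda_n}(u^\dagger)+\varepsilon_n$ by convexity. Thus $\epsilon\lambda_n\le\varepsilon_n+o(\lambda_n)$, which fails for large $n$.

Consequently $F(\hu_n)\to F_*$ and $\limsup G(\hu_n)\le G(u^\dagger)$. Every subsequence therefore has a further subsequence converging weakly to some $u\in S^\dagger$. Along it, for finite $I\subset\KK$, lower semicontinuity gives $\limsup\sum_{k\notin I}g_k(\hu_{n,k})\le\sum_{k\notin I}g_k(u_k)$. Hence
\[
\limsup\sum_k\psi(\hu_{n,k}-u_k)\le4\sum_{k\notin I}g_k(u_k),
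\]
which is arbitrarily small.
\end{proof}

In the rest of this section the model is curved and \eqref{e:cond} holds. We set $K=1$, except when proving Theorem~\ref{t:curved}(iii), where \eqref{e:lil} holds and $K=\sqrt{\log j}$. Choose $c_0>0$ so that, for large $n$,
\[
\ul_j:=c_0(K/N)^{r/2}\le\lambda_n/2,\quad\text{and set}\quad R=\ul_j^{-1/r}\asymp\sqrt{N/K}.
\]
Taylor's formula for $|\cdot|^r$ and H\"older's inequality give, for $w^*\in\partial G(w)$ and with $0/0=0$,
\begin{equation}\label{e:B}
G(u)-G(w)-\scal{w^*}{u-w}\gtrsim B(u,w):=\sum_k\frac{|u_k-w_k|^2}{(|u_k|+|w_k|)^{2-r}}\ge\frac{\|u-w\|_r^2}{(\|u\|_r+\|w\|_r)^{2-r}}.
\end{equation}
Let $v_{m,\lambda}$ be the minimizer of $J_{m,\lambda}$. For $\lambda\in[\ul_j,1]$, comparison with $0$ gives $F_m(v_{m,\lambda})\lesssim1$ and $\|v_{m,\lambda}\|_r\lesssim R$. Moreover,
\begin{equation}\label{e:growth}
J_{m,\lambda}(u)-J_{m,\lambda}(v_{m,\lambda})\ge P_mf_{u-v_{m,\lambda}}^2+c\lambda B(u,v_{m,\lambda}).
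\end{equation}
Dividing by $\lambda$ and adding this inequality for two parameters gives $B(v_{m,\lambda},v_{m,\lambda'})\lesssim|1/\lambda-1/\lambda'|$. Define $\lambda_n^{(l)}$ by rounding $1/\lambda_n$ up to a multiple of $8^{-l}R^r$. For fixed $j$ it takes at most $8^l$ values, and
\begin{equation}\label{e:net}
\|v_{m,\lambda_n^{(l)}}-v_{m,\lambda_n}\|^2\lesssim8^{-l}N.
\end{equation}
Finally, set $v_n=v_{n,\lambda_n}$ and $d_n=f_{v_n}-f^\circ$. We first control the empirical norm and the supremum of $d_n$.

\begin{proposition}\label{p:emp}
The following hold:
\begin{enumerate}
\item Almost surely, $\limsup P_nd_n^2\le4e^\circ$. Consequently $P_n(f_{v_n}-f_\C)^2\to0$.
\item There exist a summable positive sequence $(q_j)$ and $c_1>0$ such that, eventually, $\|d_n\|_\infty\le(q_j^{c_1}+\beta_j)\sqrt N$. Here $\beta_j=0$ if $r<2$, and $\beta_j=o(1/K)$ if $r=2$.
\end{enumerate}
\end{proposition}
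\begin{proof}
Let $w_j$ minimize $F+\ul_jG$, with minimal value $\mathcal A_j$. Then $\mathcal A_j\to F_*$, so $F(w_j)\to F_*$. Moreover $(\ul_j-\ul_{j+1})G(w_j)\le\mathcal A_j-\mathcal A_{j+1}$ and $\ul_{j+1}/\ul_j\to2^{-r/2}$. Hence
\[
q_j=\ul_jG(w_j)+j^{-2}
\]
is summable. We drop the index $j$ from $w$, $q$, and $\ul$, and set $\xi=y-f_w$, $\Psi=\xi\Phi$, and $\sigma=q^{1/8}$. Then
\[
\|\xi\|_\infty^2\lesssim qR^2\lesssim qN,\qquad P\xi^4\lesssim qN,\qquad2P\Psi\in\ul\,\partial G(w).
\]
Let $\mathcal V=\{v\mid\|v\|_r\le1,\ P\scal\Psi v^2\le\sigma^2\}$ and $V=\sup_{v\in\mathcal V}|(P_n-P)\scal\Psi v|$. Apply Lemma~\ref{l:rad} with $\theta=1/(\sigma\sqrt N)$ and $D=\delta^{-r}$, and then \eqref{e:tal} with $t=\log(1/q)$. For any deterministic $\delta=\delta_j>0$, eventually,
\[
\sqrt N\,V\lesssim\sigma\sqrt t+\sqrt q\,t+\sigma\delta^{-r}+\sum_k\min\{\sigma,\delta^2P\Psi_k^2/\sigma\}.
\]
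If $r<2$, the choice $\delta=\sigma^{2/(2+r)}$ bounds the right-hand side by a positive power of $q$. If $r=2$, take $\delta^2=M\sigma$. The sequence $(P\Psi_k^2)_k$ converges in $\ell^1$ as $j\to+\infty$, so the right-hand side tends to $1/M$, and $M$ is arbitrary. Thus, eventually, $NV^2\le\omega_j$ for a deterministic $\omega_j\to0$, with $\omega_j=q^c$ if $r<2$.

The class $\{\scal\Psi v^2\mid\|v\|\le1\}$ has complexity at most $(P\|\Psi\|^4/N)^{1/2}\lesssim\sqrt q$. By \eqref{e:tal} with the same $t$, eventually $\|(P_n-P)(\Psi\otimes\Psi)\|\le\sigma^2$. Set $z=v_{n,\ul}-w$ and $\mathcal E=\|z\|_r^2+R^2P_nf_z^2$. Then
\[
P\scal\Psi z^2\le\|\xi\|_\infty^2P_nf_z^2+\sigma^2\|z\|^2\le\sigma^2\mathcal E,
\]
so $z\in\sqrt{\mathcal E}\,\mathcal V$. By \eqref{e:B},
\begin{equation}\label{e:gap}
\begin{split}
J_{n,\ul}(w)-\min J_{n,\ul}&\le2(P_n-P)\scal\Psi z-P_nf_z^2-c\ul B(w+z,w)\\
&\le2V\sqrt{\mathcal E}-c\,\mathcal E/R^2\lesssim\omega_j/K.
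\end{split}
\end{equation}

(i): Since $P\xi^4/N\lesssim q_j$, Kolmogorov's maximal inequality gives $F_n(w)-F(w)\to0$ almost surely. Hence $\liminf\min J_{n,\ul}\ge F_*$ by \eqref{e:gap}. Comparison with the midpoint of $v_n$ and $u^\circ$ yields
\[
\tfrac14P_nd_n^2\le\tfrac12\big(J_{n,\ul}(v_n)+J_{n,\ul}(u^\circ)\big)-\min J_{n,\ul}\le J_{n,\lambda_n}(u^\circ)-\min J_{n,\ul}\le e^\circ+o(1).
\]

(ii): Optimality of $v_n$ gives $(\lambda_n-\ul)(G(v_n)-G(w))\le J_{n,\ul}(w)-J_{n,\ul}(v_n)$. By \eqref{e:gap}, $\ul G(v_n)\lesssim q+\omega_j/K$. Therefore $\|v_n\|^2\lesssim(q+\omega_j/K)N/K$, and the claim follows.
\end{proof}

Let $\Sn_n$ be the $\sigma$-algebra of events invariant under permutations of the first $n$ observations. Conditioning on $\Sn_n$ amounts to ordering these observations at random. We shall use the following principle:
\begin{equation}\label{e:hunt}
\text{if $E_n$ occurs eventually, then }\PO(E_n\mid\Sn_n)\to1\text{ almost surely}.
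\end{equation}
To see this, apply reverse martingale convergence to $\bigcap_{m\ge m_0}E_m$ and let $m_0\to+\infty$.

The next lemma measures the effect of deleting observations.

\begin{lemma}\label{l:del}
Let $1\le s\le n/2$, $m=n-s$, $\Delta=v_{m,\lambda_n}-v_n$, $\rho=y-f_{v_n}$, and
\[
W=\sum_{i=m+1}^n\big(\rho(Z_i)\Phi(X_i)-P_n(\rho\Phi)\big).
\]
Then the following hold:
\begin{enumerate}
\item $K^2\|\Delta\|^2+NKP_mf_\Delta^2\lesssim\|W\|^2$ and $\EE(\|W\|^2\mid\Sn_n)\lesssim s$. This remains true with $(n,\lambda_n)$ replaced by any pair in $[N/2,2N]\times[\ul_j,1]$.
\item Suppose that $r<2$ and set $\alpha=(2-r)/4$. With conditional probability at least $7/8$ given $\Sn_n$,
\[
\|\Delta\|^2\lesssim N^{1-r/2}B(v_{m,\lambda_n},v_n)\lesssim N(s/N)^{1+\alpha}.
\]
\item Suppose that $r=2$ and let $\epsilon>0$. Eventually, $\PO(\|\Delta\|^2>\epsilon s/K^2\mid\Sn_n)\le\epsilon$ for every $s$.
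\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=B(v_{m,\lambda_n},v_n)$. Since $2P_n(\rho\Phi)\in\lambda_n\partial G(v_n)$ and $J_{m,\lambda_n}(v_{m,\lambda_n})\le J_{m,\lambda_n}(v_n)$, \eqref{e:B} gives
\begin{equation}\label{e:del}
mP_mf_\Delta^2+cm\lambda_nB\le2|\scal W\Delta|,\quad\text{and}\quad m\lambda_nB\gtrsim K\|\Delta\|^2.
\end{equation}
Sampling without replacement reduces the variance. Thus, for every $\Sn_n$-measurable operator $A$,
\begin{equation}\label{e:var}
\EE(\|AW\|^2\mid\Sn_n)\le sP_n\|A(\rho\Phi)\|^2.
\end{equation}

(i): This follows from \eqref{e:del}, \eqref{e:var}, and $P_n\rho^2\lesssim1$.

(ii): Set $\theta=s/N$. By \eqref{e:del} and (i), we may assume that $\theta$ is small. Let $\rho'=\rho\,1_{\{\rho^2\le s\theta^{-1/4}\}}$ and define $W'$ from $\rho'$ as $W$ is defined from $\rho$. By Markov's inequality, with conditional probability at least $15/16$,
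\[
\rho(Z_i)=\rho'(Z_i)\ \ (m<i\le n),\qquad\sum_{m<i\le n}\rho(Z_i)^2\lesssim s,\qquad\|\Delta\|^2\lesssim s.
\]
We work on this event, where $\|W-W'\|^2\lesssim(sP_n|\rho-\rho'|)^2\lesssim s\theta^{1/4}$.

The set $I=\{k\mid|v_{n,k}|>\theta^{1/4}\sqrt N\}$ has $|I|\lesssim\theta^{-1/2}$ elements. Outside $I$, the coordinates of both minimizers are $O(\theta^{1/4}\sqrt N)$. Hence
\[
N^{1-r/2}B\gtrsim\|\Delta_I\|^2+\theta^{-\alpha}\|\Delta_{I^c}\|^2.
\]
For $\Gamma=P_n(\rho'^2\,\Phi\otimes\Phi)$, separating the retained and the deleted observations gives
\[
\scal{\Gamma\Delta}\Delta\lesssim\theta^{3/4}NP_mf_\Delta^2+\theta\|\Delta\|^2.
\]
Let $Qz=\theta^{-3/4}\Gamma z+z_I+\theta^{-\alpha}z_{I^c}$. This operator is $\Sn_n$-measurable, $Q\succeq\Id$, and \eqref{e:del} yields
\[
\scal{Q\Delta}\Delta\lesssim NP_mf_\Delta^2+N^{1-r/2}B\lesssim|\scal W\Delta|.
\]
By the Cauchy--Schwarz inequality,
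\[
N^{1-r/2}B\lesssim\scal{Q^{-1}W}W\lesssim\scal{Q^{-1}W'}{W'}+s\theta^{1/4}.
\]
As in \eqref{e:var}, the conditional expectation of $\scal{Q^{-1}W'}{W'}$ is at most $s\tr(Q^{-1}\Gamma)$. Set $Q'=\theta^{-3/4}\Gamma+\theta^{-\alpha}\Id$. Then $Q^{-1}-Q'^{-1}$ has rank at most $|I|$ and lies between $0$ and $Q^{-1}$, while $\|\Gamma^{1/2}Q^{-1}\Gamma^{1/2}\|\le\theta^{3/4}$. Thus
\[
\tr(Q^{-1}\Gamma)\le\theta^\alpha\tr\Gamma+|I|\theta^{3/4}\lesssim\theta^\alpha,
\]
and Markov's inequality completes the proof.

(iii): Let $\Pi$ be the spectral projector of $\Sigma$ for $[\gamma,+\infty[$, where $\gamma>0$. On the event \eqref{e:iso}, (i) gives $\gamma\|\Pi\Delta\|^2\le Pf_\Delta^2\lesssim(j/N)\|W\|^2$. Hence, by \eqref{e:del},
\[
K^2\|\Delta\|^2\lesssim\|\Pi^\perp W\|^2+K\sqrt{j/(\gamma N)}\,\|W\|^2.
\]
By Proposition~\ref{p:emp}(i), $\limsup P_n(\rho^2\|\Pi^\perp\Phi\|^2)\le2P((y-f_\C)^2\|\Pi^\perp\Phi\|^2)$. This tends to $0$ with $\gamma$, because $\Phi\perp\ker\Sigma$ almost everywhere. We conclude by \eqref{e:var}, \eqref{e:hunt}, and Markov's inequality.
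\end{proof}

We now pass from empirical norms to population norms. Each level set of $d_n$ is predicted by an estimator computed from fewer observations, and is then tested on observations that this estimator has not used.

\begin{proposition}\label{p:strong}
Suppose that $r<2$, or that $r=2$ and \eqref{e:lil} holds. Then $P(f_{v_n}-f_\C)^2\to0$ almost surely.
\end{proposition}
\begin{proof}
For $l\in\mathbb Z$, set
\[
h_l=2^{-l}\sqrt N,\qquad\pi_l=\big(P[|d_n|>3h_l]-8P_n[|d_n|>h_l]\big)_+.
\]
Summing over dyadic levels gives, for every integer $L$,
\begin{equation}\label{e:layers}
Pd_n^2\lesssim P\min\{d_n^2,9h_L^2\}+P_nd_n^2+\sum_{l\le L}h_l^2\pi_l.
\end{equation}
Set $l_j=\lfloor c_1\log_2(1/q_j)\rfloor$, which tends to $+\infty$.

\emph{Step 1: testing one level.} Let $l\ge1$, and let $s_l$ be a power of two with $4^{-l}N\le s_l\le N/8$ and $s_l\ge1$. Set $m_l=s_l(\lfloor n/s_l\rfloor-2)$, so that $2s_l\le n-m_l<3s_l$. Define
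\[
\widetilde v_l=v_{m_l,\lambda_n^{(l)}},\qquad A_l=[|f_{\widetilde v_l}-f^\circ|>2h_l],\qquad T_l=\bigg(\frac{s_l}2P(A_l)-\sum_{i=m_l+1}^{m_l+s_l}1_{A_l}(X_i)\bigg)_+.
\]
Since $1-(1-e^{-1})p\le e^{-p/2}$ for $p\in[0,1]$,
\begin{equation}\label{e:exp}
\EE(e^{T_l}\mid Z_1,\dots,Z_{m_l})\le2.
\end{equation}
For fixed $j$, the pair $(m_l,\lambda_n^{(l)})$ takes $O(32^l)$ values. Choose $C_1$ so large that $\sum_{l\ge l_j}32^le^{-C_1l}\lesssim q_j$. Then, eventually,
\begin{equation}\label{e:T}
T_l\le C_1l\quad\text{for every level $l\ge l_j$ under consideration}.
\end{equation}
Suppose now that
\begin{equation}\label{e:close}
\PO\big(\kappa\|\widetilde v_l-v_n\|\le h_l\mid\Sn_n\big)\ge7/8.
\end{equation}
On this event, $[|d_n|>3h_l]\subset A_l\subset[|d_n|>h_l]$. With conditional probability at least $3/4$, at most $4s_lP_n[|d_n|>h_l]$ of the test points lie in the last set. When both events occur, $T_l\ge s_l\pi_l/2$. Hence, for every event $E$ with $\PO(E\mid\Sn_n)\ge7/8$,
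\begin{equation}\label{e:test}
s_l\pi_l\le4\,\EE(T_l1_E\mid\Sn_n).
\end{equation}

\emph{Step 2: $r<2$.} By Proposition~\ref{p:emp}(ii), eventually $\pi_l=0$ for $l<l_j$. Take $L=\lfloor j/(2-\alpha)\rfloor$, so that $h_L\to0$. For $l_j\le l\le L$, take $s_l=2^{-\lceil(2-\alpha)l\rceil}N$. Since $(2-\alpha)(1+\alpha)>2$, Lemma~\ref{l:del}(ii) and \eqref{e:net} give \eqref{e:close} for all these $l$ when $n$ is large. By \eqref{e:hunt}, \eqref{e:T}, and \eqref{e:test}, eventually
\[
\sum_{l\le L}h_l^2\pi_l\lesssim\sum_{l\ge l_j}l\,2^{-\alpha l}\to0.
\]
Thus \eqref{e:layers} and Proposition~\ref{p:emp}(i) give $\limsup Pd_n^2\lesssim e^\circ$, which proves the claim.

\emph{Step 3: $r=2$, high levels.} Fix $\epsilon>0$, and set $l'=\lceil\log_2(K/\epsilon)\rceil$ and $L=\lceil3\log_2j\rceil$. By Proposition~\ref{p:emp}(ii), eventually $\pi_l=0$ for $l<\min\{l_j,l'\}$. For the remaining $l\le L$, take
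\[
s_l=N/8\quad(l<l'),\qquad s_l=4^{l'-l}N/8\quad(l\ge l').
\]
Then $s_l/K^2\lesssim h_l^2/\epsilon^2$. Lemma~\ref{l:del}(iii), applied with a sufficiently small parameter, and \eqref{e:net} give \eqref{e:close} eventually. As in Step~2, $\sum_{l<l'}h_l^2\pi_l\lesssim\sum_{l\ge l_j}l\,4^{-l}\to0$.

For $l'\le l\le L$ the test intervals are disjoint and ordered, because
\[
m_l+s_l\le n-s_l=n-4s_{l+1}<m_{l+1}.
\]
Iterating \eqref{e:exp} gives $\EE\exp(\sum_{l=l'}^LT_l)\le2^L\lesssim j^3$. All these tests are determined by $(m_L,\lambda_n^{(L)})$, which takes $O(j^{15})$ values. Hence, eventually, $\sum_{l=l'}^LT_l\le20\log j$. Summing \eqref{e:test} with this event as $E$, we obtain
\[
\sum_{l=l'}^Lh_l^2\pi_l\le\frac{8\epsilon^2}{K^2}\sum_{l=l'}^Ls_l\pi_l\le640\,\epsilon^2\,\frac{\log j}{K^2}=640\,\epsilon^2.
\]

\emph{Step 4: $r=2$, low levels.} Set $h=3h_L\le3\sqrt N/j^3$ and $s=\lfloor N/j^2\rfloor$. For $n-s\le m\le n$, set $d_{n,m}=f_{v_{m,\lambda_n}}-f^\circ$ and $\chi_m=\min\{d_{n,m}^2,h^2\}$. Since $e^{-x}\le1-x/2$ on $[0,1]$,
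\[
\EE\exp\bigg(h^{-2}\sum_{m=n-s}^{n-1}\big(\tfrac12P\chi_m-\chi_m(X_{m+1})\big)\bigg)\le1.
\]
Therefore, eventually,
\begin{equation}\label{e:online}
\frac1s\sum_{m=n-s}^{n-1}P\chi_m\le\frac2s\sum_{m=n-s}^{n-1}\chi_m(X_{m+1})+\frac{4h^2\log n}s,
\end{equation}
and the last term tends to $0$. Let $E$ be the event that \eqref{e:iso} and \eqref{e:online} hold. We have $\chi_n\le2\chi_m+2(d_{n,m}-d_n)^2$, and Lemma~\ref{l:del}(i) gives
\[
\EE\big(1_EP(d_{n,m}-d_n)^2\mid\Sn_n\big)\lesssim js/N\le1/j.
\]
The same lemma, for one deletion at sample size $m+1$, gives
\[
\EE(\chi_m(X_{m+1})\mid\Sn_{m+1})\le2P_{m+1}d_{n,m+1}^2+C/K^2.
\]
It also gives $\EE(P_{m+1}d_{n,m+1}^2\mid\Sn_n)\le4P_nd_n^2+Cs/N$. Note that $\Sn_n\subset\Sn_{m+1}$, that $P\chi_n$ is $\Sn_n$-measurable, and that $K\to+\infty$. Multiplying \eqref{e:online} by $1_E$, conditioning on $\Sn_n$, and using \eqref{e:hunt}, we get $P\chi_n\lesssim P_nd_n^2+o(1)$.

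Altogether, \eqref{e:layers} yields $\limsup Pd_n^2\lesssim e^\circ+\epsilon^2$, which proves the claim.
\end{proof}

It remains to account for the optimization error.

\begin{proposition}\label{p:tol}
Under \eqref{e:cond}, $P(\hf_n-f_{v_n})^2\to0$ almost surely.
\end{proposition}
\begin{proof}
Take $K=1$, $z=\hu_n-v_n$, and $a=\sqrt{N/j}$. By \eqref{e:growth} and \eqref{e:cond},
\[
P_nf_z^2\le\varepsilon_n\quad\text{and}\quad B(\hu_n,v_n)=o(a^r).
\]
If $r=2$, then $\tau\|z\|^2\to0$ and \eqref{e:iso} concludes the proof.

Suppose that $r<2$. Set $I=\{k\mid|v_{n,k}|>a\}$ and $\tau'=j^{r/2}/N\le\tau$. For $k\notin I$, the bound on $B$ forces $|z_k|\le a$ when $n$ is large, so $\|z_{I^c}\|^2=o(a^2)$. Also $\|z_I\|^2\lesssim N^{1-r/2}B(\hu_n,v_n)$. Thus
\begin{equation}\label{e:zsmall}
\tau'\|z_I\|^2+\tau\|z_{I^c}\|^2\to0.
\end{equation}
Define $V_I=(\Sigma+\tau)^{-1}\operatorname{span}\{e_k\mid k\in I\}$, $\mathcal B=\{w\mid Pf_w^2+\tau'\|w\|^2\le1\}$, and
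\[
\Xi=\sup\{|(P_n-P)(f_vf_w)|\mid v\in V_I\cap\mathcal B,\ w\in\mathcal B\}.
\]
We claim that eventually $\Xi\le1/10$.

Choose a power of two $s\asymp Nj^{-r/(2+\alpha)}$, and set $m=s(\lfloor n/s\rfloor-2)$ and $l=\lceil\log_2j\rceil$. Let $I'$ be the set of coordinates at which $v_{m,\lambda_n^{(l)}}$ exceeds $a/2$ in modulus. Then $|I'|\lesssim j$. By Lemma~\ref{l:del}(ii), $B(v_{m,\lambda_n},v_n)=o(a^r)$ with conditional probability at least $7/8$. On this event, \eqref{e:net} shows that $I\subset I'$ for large $n$.

Let $\widetilde P$ be the empirical measure of $Z_{m+1},\dots,Z_{m+s}$. Conditionally on $Z_1,\dots,Z_m$, apply \eqref{e:bern} with $\Psi=(\Sigma+\tau')^{-1/2}\Phi$ and $\Pi$ the projector onto $(\Sigma+\tau')^{1/2}V_{I'}$. Here $D\lesssim j$, and $s\tau'$ is of the order of a positive power of $j$. For fixed $j$, the number of pairs $(m,\lambda_n^{(l)})$ is polynomial in $j$. Hence, eventually,
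\[
|(\widetilde P-P)(f_vf_w)|\le1/20\quad\text{for all }v\in V_{I'}\cap\mathcal B\text{ and }w\in\mathcal B.
\]
For fixed $v\in V_I\cap\mathcal B$ and $w\in\mathcal B$,
\[
\EE\big(|(\widetilde P-P_n)(f_vf_w)|^2\mid\Sn_n\big)\le\frac{P_n(f_v^2f_w^2)}s\le\frac{\kappa^2(1+\Xi)}{s\tau'}.
\]
By Chebyshev's inequality and \eqref{e:hunt}, some ordering of the sample realizes $I\subset I'$, the bound $1/20$, and a deviation of at most twice this root mean square. So $\Xi\le1/20+2\kappa\sqrt{(1+\Xi)/(s\tau')}$, which proves the claim.

Finally, write $z=v+z'$ with $v\in V_I$ and $z'_I=0$. This decomposition is orthogonal for the norm given by $\|w\|_*^2=Pf_w^2+\tau'\|w_I\|^2+\tau\|w_{I^c}\|^2$. Since $f_z^2=f_{z'}^2+f_vf_{z+z'}$, \eqref{e:iso} and the claim give
\[
|(P_n-P)f_z^2|\le(1/20+2\Xi)\|z\|_*^2\le\|z\|_*^2/4.
\]
We conclude by \eqref{e:zsmall} and $P_nf_z^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curved}, sufficiency]
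Propositions~\ref{p:strong} and~\ref{p:tol} give (ii), (iii), and (i) for $r<2$. Let $r=2$ and $K=1$, and set $\widetilde v=v_{n+1,\lambda_n}$. We apply the preceding results to the shifted sequence of parameters. Proposition~\ref{p:emp}(i) gives $P_{n+1}(f_{\widetilde v}-f_\C)^2\to0$ almost surely. This also holds in mean, since the sequence is dominated by $C+2P_{n+1}f_\C^2$. By exchangeability,
\[
\EE|f_{\widetilde v}(X_{n+1})-f_\C(X_{n+1})|^2\to0.
\]
Lemma~\ref{l:del}(iii) gives $\|v_n-\widetilde v\|\to0$ in probability. By Lemma~\ref{l:del}(i), $\|v_n-\widetilde v\|^2\lesssim1+f_{\widetilde v}(X_{n+1})^2$, which is uniformly integrable. Hence
\[
\EE P(f_{v_n}-f_\C)^2=\EE|f_{v_n}(X_{n+1})-f_\C(X_{n+1})|^2\to0,
\]
and Proposition~\ref{p:tol} applies.
\end{proof}

\section{Counterexamples}\label{s:nec}

A \emph{block} consists of finitely many atoms, with masses and output laws, and of finitely many features supported on these atoms, with $\|\Phi\|\le1$, together with their penalties. Given blocks of masses at most $2^{-l}$, $l\ge1$, we take their disjoint union and put the remaining mass at a point where $\Phi=0$ and $y=0$. The objective in \eqref{e:est} is then a sum over blocks. Since $f_\C\in L^2(P)$, its norm on the $l$th block tends to $0$.

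To refute weak consistency, it is therefore enough to find, for every small $p>0$ and every $n_0$, a block of mass at most $2p$ and an $n\ge n_0$ such that the estimator has norm at least $c$ on the block with probability at least $c$. Here $c>0$ must not depend on $p$ or $n_0$. To refute strong consistency, $n\ge n_0$ may be random, by the reverse Fatou lemma. Below, $p$ is fixed, and limits are taken along a subsequence on which the relevant condition fails. Minimizers are exact unless stated otherwise.

\begin{proof}[Necessity of \eqref{e:cond} and \eqref{e:log}]
Take atoms $x_1,\dots,x_M$ of mass $t/n$ each and output $0$. We use either $M=t=1$, or $M=\lfloor n^{1/4}\rfloor$ and $t=\log M$. In both cases, exactly one of these atoms is unobserved with probability tending to $e^{-1}$. In the second case this holds because the factorial moments of the number of unobserved atoms tend to $1$. We work on this event and denote the unobserved atom by $x_k$.

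Suppose first that $\varepsilon_n\ge c\lambda_n(n/\log n)^{r/2}$. Take the second choice of $M$, with $\phi_i=1_{\{x_i\}}$ and $g_i=|\cdot|^r$. Then $u=(\varepsilon_n/\lambda_n)^{1/r}e_k$ satisfies \eqref{e:est} and $Pf_u^2\gtrsim1$.

For the conditions on $\lambda_n$, set $a=\sqrt{t/n}$, add an atom $x_0$ of mass $p$ and output $1$, and take $\phi_i=a1_{\{x_0\}}+1_{\{x_i\}}$. The empirical mass $\widehat p$ of $x_0$ tends to $p$ in probability.

If $n\lambda_n^{2/r}\to0$, take $M=1$ and $g_1=|\cdot|^r$. Comparison with $1/a$ gives $\widehat p(1-a\hu_{n,1})^2\le\lambda_na^{-r}\to0$.

If $n\lambda_n^{2/r}/\log n\to0$, take the second choice of $M$ and $g_i=\max\{a^{1-r}|\cdot|,|\cdot|^r\}$. This is the lasso when $r=1$. With $S=\sum_iu_i$, the block objective is at least
\[
\widehat p(1-aS)^2+\lambda_na^{1-r}|S|+\sum_iP_n(\{x_i\})u_i^2,
\]
with equality when $u=Se_k$ and $0\le aS\le1$. The minimizer is thus $Se_k$, with $aS=1-\lambda_na^{-r}/(2\widehat p)\to1$.

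In both cases $\hf_n(x_k)\ge1/(2a)$ with probability tending to $e^{-1}$. Since $x_k$ has mass $a^2$, the norm of $\hf_n$ on the block is then at least $1/2$.
\end{proof}

\begin{proof}[Necessity in Theorem~\ref{t:curved}(iii)]
We may assume that $\inf m\lambda_m>0$. Suppose that $\max_{m\le n}m\lambda_m=o(\sqrt{\log\log n})$ along a subsequence, and choose $\eta_n\to+\infty$ so that the same holds for $\eta_n\max_{m\le n}m\lambda_m$. For $1\le i\le I=\lfloor\sqrt{\log n}\rfloor$, set
\[
n_i=\lceil\log n\rceil^i\le n,\qquad K_i=\eta_nn_i\lambda_{n_i},\qquad s_i=\sqrt{pn_i}/K_i,\qquad t=\tfrac14\log\log n.
\]
Uniformly in $i$, we have $K_i\to+\infty$, $t/K_i^2\to+\infty$, and $s_{i+1}/s_i\to+\infty$.

The block has atoms $a_1,\dots,a_I$ with masses $t/n_i$ and output $0$, and atoms $b_1,\dots,b_D$ with mass $p/D$ each and output $1$, where $D=n^3$. The features are indexed by $(\epsilon,\omega)\in\Omega=\{-1,1\}^I\times\{-1,1\}^D$. With $M=|\Omega|$, set
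\[
\phi_{\epsilon,\omega}(a_i)=\epsilon_i/\sqrt M,\qquad\phi_{\epsilon,\omega}(b_d)=\omega_d/\sqrt M.
\]
We regard $\nu=\sqrt M\,u$ as an element of $L^2(\Omega)$ for the uniform measure, with mean $\mathbb E$. The coordinate functions $\epsilon_i$ and $\omega_d$ are orthonormal, $f_u(a_i)=\scal\nu{\epsilon_i}$, and $f_u(b_d)=\scal\nu{\omega_d}$. Define
\[
\chi(x)=\big(1-\big||x|-2\big|\big)_+,\qquad\Theta_\epsilon(x)=x+\frac13\sum_i\epsilon_is_i\chi(x/s_i),\qquad\widetilde g_\epsilon(x)=2\int_0^x\Theta_\epsilon^{-1}.
\]
The terms of the sum have disjoint supports. Hence the slopes of $\Theta_\epsilon$ lie in $[2/3,4/3]$ and $3/2\le\widetilde g_\epsilon''\le3$. Take $g_{\epsilon,\omega}(x)=\eta_n\widetilde g_\epsilon(\sqrt Mx)/M$. For large $n$, $g_{\epsilon,\omega}-|\cdot|^2$ is convex and nonnegative.

The events that $a_i$ is not drawn at times in $\left]n_{i-1},n_i\right]$, where the first interval starts at $0$, are independent. Each has probability at least $e^{-t}/2$, and $Ie^{-t}\to+\infty$. The probability that some $a_i$ is drawn by time $n_{i-1}$ is at most $It/\log n\to0$. So, with probability tending to $1$, there is an $i$ such that $a_i$ is unobserved at time $n_i$. Also with probability tending to $1$, no $b_d$ is drawn twice by time $n$, and the set $O_i$ of those $d$ drawn by time $n_i$ satisfies $|O_i|\sim pn_i$ uniformly in $i$.

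Fix such a sample and such an $i$, and set $\zeta=K_i^{-1}\sum_{d\in O_i}\omega_d$, so that $\mathbb E\zeta^2\sim s_i^2$. Up to a constant, $n_i$ times the block objective is $\mathcal Q+K_i\mathcal L$, where
\[
\mathcal Q(\nu)=\sum_{d\in O_i}\scal\nu{\omega_d}^2+\sum_{i'\ne i}m_{i'}\scal\nu{\epsilon_{i'}}^2,\qquad\mathcal L(\nu)=\mathbb E\big(\widetilde g_\epsilon(\nu)-2\zeta\nu\big),
\]
and $m_{i'}$ counts the observations of $a_{i'}$. The minimizer of $\mathcal L$ is $\nu^0=\Theta_\epsilon(\zeta)$. It satisfies $\|\nu^0\|\le2s_i$ and
\[
\tfrac34\|\nu-\nu^0\|^2\le\mathcal L(\nu)-\mathcal L(\nu^0)\le\tfrac32\|\nu-\nu^0\|^2.
\]
Moreover $\scal{\nu^0}{\epsilon_{i'}}=s_{i'}\mathbb E\chi(\zeta/s_{i'})/3$. For $i'=i$, the central limit theorem shows that this is $(c_*+o(1))s_i$, with an absolute constant $c_*>0$. Since $\chi(x)\le\min\{1,x^2\}$, it is at most $s_{i'}$ for $i'<i$ and at most $s_i^2/s_{i'}$ for $i'>i$. The projection $\pi$ of $\nu^0$ onto the span of $(\epsilon_{i'})_{i'\ne i}$ thus has norm $o(s_i)$.

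By Bessel's inequality, $\mathcal Q(\nu^0-\pi)\le4s_i^2$. Comparing the minimizer $\widehat\nu$ with $\nu^0-\pi$, we obtain
\[
\tfrac34\|\widehat\nu-\nu^0\|^2\le\tfrac32\|\pi\|^2+4s_i^2/K_i=o(s_i^2).
\]
Hence $\hf_{n_i}(a_i)\ge c_*s_i/2$. The squared norm of $\hf_{n_i}$ on the block is at least $c_*^2pt/(4K_i^2)\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coef}, (ii)$\Rightarrow$(iii)$\Rightarrow$(i)]
The first implication is clear. For the second, a single zero feature allows $\psi(\hu_n)=\varepsilon_n/\lambda_n$, so $\varepsilon_n=o(\lambda_n)$ is necessary.

Suppose that $n\lambda_n\psi(\sqrt{\lambda_n})\to0$ along a subsequence. Define $\delta\to0$ by $np\delta^2\psi(\delta)=1$. Then $\sqrt{\lambda_n}<\delta$ for large $n$, and
\[
(\lambda_n/\delta^2)^2\le\frac{\lambda_n\psi(\sqrt{\lambda_n})}{\delta^2\psi(\delta)}\to0,\quad\text{so that}\quad n\lambda_n\psi(\delta)=\frac{\lambda_n}{p\delta^2}\to0.
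\]
Take $M=\lfloor1/\psi(\delta)\rfloor$ atoms of mass $p\psi(\delta)=1/(n\delta^2)$ each. Let the features be their indicators and let the outputs be uniform signs. Then $f_\C=0$ and $S^\dagger=\{0\}$.

Let $m_k$ and $S_k$ be the number and the sum of the outputs observed at the $k$th atom. Then $\hu_{n,k}/\delta$ minimizes
\[
x\mapsto m_k\delta^2x^2-2\delta S_kx+n\lambda_n\psi(\delta x).
\]
Here $m_k\delta^2\to1$ in probability, $\delta S_k$ is asymptotically standard normal, and $\psi(\delta x)\le\psi(\delta)\max\{1,x^2\}$. So $\hu_{n,k}/\delta$ is asymptotically standard normal, and $\PO[|\hu_{n,k}|\ge\delta]\ge0.3$ for large $n$. With probability at least $0.2$, at least $M/10$ coordinates have modulus at least $\delta$, and then $\sum_k\psi(\hu_{n,k})\ge1/20$. The union of such blocks contradicts (iii).
\end{proof}

\appendix
\section{An auxiliary result}\label{s:app}

The first lemma bounds a Gaussian complexity by Stein's degrees of freedom \cite{Stein}. It involves no logarithm of the dimension.

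\begin{lemma}\label{l:gauss}
Let $T\colon\ell^2(\KK)\to\RR^n$ be linear and bounded, and let $\gamma$ be a standard Gaussian vector in $\RR^n$. Then
\[
\EE\sup_v\Big(\scal\gamma{Tv}-\tfrac12\|Tv\|^2-\sum_kH(v_k)\Big)\le\sum_k\min\{1,2\|Te_k\|^2\}.
\]
\end{lemma}
\begin{proof}
By monotone convergence, we may assume that $\KK$ is finite. The maximizer $v(\gamma)$ is unique and odd in $\gamma$, and it solves
\[
\zeta_k:=\tanh v_k=\scal{Te_k}{\gamma-Tv}.
\]
Set $D=\operatorname{diag}(1-\zeta_k^2)$ and $t_k=\|Te_k\|^2$. By the implicit function theorem, $\gamma\mapsto Tv$ has Jacobian $S=T(T^*T+D)^{-1}T^*$, and $0\preceq S\preceq\Id$. So $\zeta_k$ is odd and $\sqrt{t_k}$-Lipschitz, and the Gaussian Poincar\'e inequality gives $\EE\zeta_k^2\le t_k$. Since $(A^{-1})_{kk}\ge1/A_{kk}$ for positive definite $A$,
\[
\tr S=\sum_k\big(1-D_{kk}[(T^*T+D)^{-1}]_{kk}\big)\le\sum_k\frac{t_k}{t_k+1-\zeta_k^2}\le\sum_k\min\{1,t_k+\zeta_k^2\}.
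\]
The last step uses $(x+y)(x+1-y)\ge x$ for $y\in[0,1]$. The supremum is at most $\scal\gamma{Tv}$, whose mean is $\EE\tr S$ by Gaussian integration by parts.
\end{proof}

\begin{lemma}\label{l:rad}
Let $\Psi$ be a bounded measurable map into $\ell^2(\KK)$, and let $\delta>0$. Suppose that every $v\in\mathcal V\subset\ell^2(\KK)$ satisfies $|\scal\Psi v|\le U$, $P\scal\Psi v^2\le\sigma^2$, and $\sum_kH(v_k/\delta)\le D$. Then, for $0<\theta\le1/(12U)$ and with an absolute constant,
\[
\Rad_n(\{\scal\Psi v\mid v\in\mathcal V\})\lesssim\theta\sigma^2+\frac D{\theta n}+\sum_k\min\Big\{\frac1{\theta n},\theta\delta^2P\Psi_k^2\Big\}.
\]
\end{lemma}
\begin{proof}
We may assume that $\mathcal V=-\mathcal V$. Denote the left-hand side by $\Rad$. Conditionally on the sample, apply Lemma~\ref{l:gauss} to $Tv=(\theta\delta\scal{\Psi(Z_i)}v)_{i\le n}$ and evaluate at the points $v/\delta$. Rademacher averages are at most $\sqrt{\pi/2}$ times Gaussian ones, so Jensen's inequality gives
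\[
\sqrt{2/\pi}\,\Rad\le\frac\theta2\,\EE\sup_{v\in\mathcal V}P_n\scal\Psi v^2+\frac D{\theta n}+\sum_k\min\Big\{\frac1{\theta n},2\theta\delta^2P\Psi_k^2\Big\}.
\]
By symmetrization and contraction, the expectation on the right is at most $\sigma^2+8U\Rad$. Since $4\theta U\le1/3<\sqrt{2/\pi}$, the result follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACSZ} I. Aden-Ali, Y. Cherapanamjeri, A. Shetty, and N. Zhivotovskiy, Optimal PAC bounds without uniform convergence, arXiv:2304.09167, 2023.
\bibitem{BMN} P. L. Bartlett, S. Mendelson, and J. Neeman, $\ell_1$-regularized linear regression: persistence and oracle inequalities, \emph{Probab. Theory Related Fields} 154, 2012.
\bibitem{Bou} O. Bousquet, A Bennett concentration inequality and its application to suprema of empirical processes, \emph{C. R. Math. Acad. Sci. Paris} 334, 2002.
\bibitem{CSV} P. L. Combettes, S. Salzo, and S. Villa, Consistent learning by composite proximal thresholding, arXiv:1504.04636; \emph{Math. Program.} 167, 2018. Numbering follows the arXiv text.
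\bibitem{CSV2} P. L. Combettes, S. Salzo, and S. Villa, Regularized learning schemes in feature Banach spaces, \emph{Anal. Appl.} 16, 2018.
\bibitem{DDR} C. De Mol, E. De Vito, and L. Rosasco, Elastic-net regularization in learning theory, \emph{J. Complexity} 25, 2009.
\bibitem{GL} S. van de Geer and J. Lederer, The Lasso, correlated design, and improved oracle inequalities, arXiv:1107.0189, 2011.
\bibitem{KZ} Y. Klochkov and N. Zhivotovskiy, Stability and deviation optimal risk bounds with convergence rate $O(1/n)$, arXiv:2103.12024, 2021.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{MM} P. Massart and C. Meynet, An $\ell_1$-oracle inequality for the Lasso, arXiv:1007.4791, 2010.
\bibitem{MS} S. J. Montgomery-Smith, Comparison of sums of independent identically distributed random vectors, \emph{Probab. Math. Statist.} 14, 1993.
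\bibitem{MR} J. Mourtada and L. Rosasco, An elementary analysis of ridge regression with random design, arXiv:2203.08564, 2022.
\bibitem{Stein} C. M. Stein, Estimation of the mean of a multivariate normal distribution, \emph{Ann. Statist.} 9, 1981.
\bibitem{Tropp} J. A. Tropp, An introduction to matrix concentration inequalities, \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{Zhang} T. Zhang, Leave-one-out bounds for kernel methods, \emph{Neural Comput.} 15, 2003.
\end{thebibliography}
\end{document}
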